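# The Limits of Pauli Fusion: Flow is Necessary to Realise a ZX Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ZX diagram with a PF-Flow can be realised deterministically in the Pauli Fusion model. We determine exactly which diagrams can be realised, treating their non-Clifford phases as parameters. After scalar factors are removed, either a diagram has a flow of depth $d$ and compiles to a Pauli Fusion procedure with $d$ rounds of rotations, or every $d$-round quantum protocol that uses each phase once has fidelity at most $7/8$ with it for some phases. The protocol may use arbitrary gates and may control the order of its rotations coherently. Which case holds is decidable in polynomial time. It follows that gflow characterises uniform determinism of measurement patterns without the assumptions of strong and stepwise determinism. For diagrams with equally many inputs and outputs, flow is necessary for any realisation that is merely continuous in the phases. For general diagrams, continuous realisability is coNP-complete.

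## 1 Introduction

The ZX calculus is now widely used as an intermediate language for quantum compilers. Its generators match the operations of lattice surgery [2], but a diagram need not describe anything that a device can run, and extracting a circuit from one is #P-hard in general [3]. De Beaudrap, Duncan, Horsman and Perdrix [1] introduced the *Pauli Fusion* (PF) model as an operational counterpart of the calculus. They proved that a diagram with a *PF-Flow* is realised deterministically by a PF procedure, and that a PF-Flow can be found in polynomial time.

Later work has enlarged the supply of sufficient conditions. Pauli flow [4] supports circuit extraction [5], can be found in cubic time [6], and is used to schedule lattice surgery [8]. The ZX-Flow of Kissinger and van de Wetering [7] applies to arbitrary diagrams, and holds precisely for those which are Clifford-equivalent to a graph-like diagram with Pauli flow.

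The converses that we know of are narrower. They concern exact measurement patterns with Pauli corrections, and they assume *strong* determinism (all branches are equally likely) and *stepwise* determinism (every partial computation is deterministic). Under these assumptions gflow and Pauli flow are necessary [4, 9]. Mhalla, Murao, Perdrix, Someya and Turner [10] removed the stepwise assumption for $XY$-plane patterns with equally many inputs and outputs. Hamrit and Perdrix [11] record as open whether the two assumptions are needed in general. None of these results rules out a better way to run a diagram, using non-Pauli corrections, an adaptive schedule, or a small error.

In this paper we rule this out. Theorem 1 shows that if any protocol using each phase once approximates a diagram with fidelity above $7/8$, then the diagram, stripped of scalar factors, has a flow. A PF procedure then realises it exactly, in no more rounds than the protocol. Corollary 1 answers the question of Hamrit and Perdrix. Theorems 2 and 3 drop the restriction to one use of each phase. The flow condition is a stabiliser formulation of ZX-Flow, and its sufficiency follows familiar lines. Our contribution is its necessity.

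## 2 Diagrams and protocols

### 2.1 Parametrised ZX diagrams

A *parametrised diagram* $D$ [12] is a ZX diagram with a set $A$ of $n$ *free* spiders, whose phases $\alpha_v$ are independent variables. All other phases are multiples of $\pi/2$. Any ZX diagram gives one by freeing its non-Clifford phases. This is also the natural setting for PF-Flow, which does not depend on the values of those phases. We write $I$ and $O$ for the inputs and outputs.

Unfusing each free phase onto a new leg gives a Clifford map $K$ from $I$ to $A\cup O$ with

$$
[\![D(\alpha)]\!]=(\langle\alpha|\otimes 1)K,\qquad \langle\alpha|=\bigotimes_{v\in A}\bigl(\langle0|+z_v\langle1|\bigr),\qquad z_v=e^{i\alpha_v}. \tag{1}
$$

We assume $K\ne0$. Its normalised Choi vector $\Psi$ is a stabiliser state on $I\cup A\cup O$, computable in polynomial time [13]. The vector $\Psi(\alpha):=\langle\alpha|\Psi$ is proportional to the Choi vector of $[\![D(\alpha)]\!]$.

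A *word* is a tensor product of letters $1,X,Y,Z$, taken up to phase. Its *weight* $|w|$ is the size of its support. A *stabiliser* is a word that fixes $\Psi$ up to sign. For $B\subseteq A$, let $S(B)$ be the group of stabilisers supported on $I\cup B$. We use three standard facts about stabiliser states.

- **(S1)** A word on a set $R$ of qubits is the restriction of a stabiliser if and only if it commutes with all stabilisers supported on $R$.
- **(S2)** If some qubits are measured in fixed Pauli bases, the possible remaining states are stabiliser states that differ by words. If the all-zero outcome is possible, then the possible outcomes form a vector space, and the word relating each state to that of outcome zero can be chosen linear in the outcome.
- **(S3)** A stabiliser state and its image under a word are parallel or orthogonal.

Call a word *planar* if it has no letter $Z$ on $A$. Expanding each factor of $|\alpha\rangle\langle\alpha|$ gives

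$$
|\alpha\rangle\langle\alpha|=\sum_{w\text{ planar on }A}t_w(\alpha)\,w,\qquad t_w(\alpha)=\prod_{w_v=X}\cos\alpha_v\prod_{w_v=Y}(-\sin\alpha_v). \tag{2}
$$

For uniformly random $\alpha$, the functions $t_w$ are orthogonal, and $t_w$ has mean square $2^{-|w|}$.

### 2.2 Pauli Fusion procedures and protocols

Let $R(\theta)=\operatorname{diag}(1,e^{i\theta})$. The PF operations [1] are the Hadamard and swap gates, the following operations, and their conjugates by Hadamards:

- preparation of $|+\rangle$, and the split $|x\rangle\mapsto|xx\rangle$;
- the merge and the projection, which report a bit $s$ and have Kraus operators $\sum_x|x\rangle\langle x,x\oplus s|$ and $\langle+|Z^s$;
- the rotation $R((-1)^\sigma\theta+\tau\pi)$, where $\sigma$ and $\tau$ are parities of earlier outcomes.

A *PF procedure* is a circuit of these operations. It is *single-use* if each $\alpha_v$ occurs in at most one rotation. It has *$d$ rounds* if the rotations by free phases can be scheduled in $d$ time steps.

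We compare PF procedures with a much larger class. It contains quantum combs [14] and circuits with quantum control of causal order [15]. Below, *fixed* means independent of $\alpha$.

**Definition 1 (Protocols).** A *single-use protocol with $d$ rounds* acts on finite-dimensional spaces $\mathcal H_t=\bigoplus_{U\subseteq A}\mathcal H_{t,U}$ for $0\le t\le d$, where $U$ records the phases already used. The input space is $\mathcal H_0=\mathcal H_{0,\emptyset}$. Round $t$ proceeds as follows.

1. A fixed isometry maps each $\mathcal H_{t-1,U}$ into a space $\bigoplus_{J\subseteq A\setminus U}(\mathbb C^2)^{\otimes J}\otimes\mathcal W_{t,U,J}$.
2. On the summand $(U,J)$, the gate $R(\alpha_v)$ is *called* on the qubit indexed by $v$, for each $v\in J$.
3. The space $\mathcal H_{t,U'}$ is the direct sum of the summands with $U\cup J=U'$.

Finally, a fixed isometry maps $\mathcal H_d$ to the outputs and an environment, which is discarded.

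We require $\mathcal H_d=\mathcal H_{d,A}$. For $d\ge1$ this costs nothing, since unused phases can be called on dummy qubits $|0\rangle$ in the last round. Measurements and classical control are included by keeping their records in the workspace. As $R(-\theta)\propto XR(\theta)X$, single-use PF procedures and measurement patterns are single-use protocols.

**Definition 2 (Fidelity).** Let $(\Lambda_\alpha)$ be a family of channels from $I$ to $O$, with normalised Choi states $\rho_\alpha$. Where $\Psi(\alpha)\neq0$, put

$$
F(\alpha)=\frac{\langle\Psi(\alpha)|\rho_\alpha|\Psi(\alpha)\rangle}{\|\Psi(\alpha)\|^2}.
$$

The *fidelity* of the family with $D$ is $\inf_\alpha F(\alpha)$. The family *realises $D$ deterministically* if its fidelity is $1$.

Thus deterministic realisation means that every Kraus operator is a multiple of $[\![D(\alpha)]\!]$ whenever that map is non-zero. The multiples may depend on $\alpha$ and on the branch, and may vanish.

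## 3 Which diagrams can be realised

### 3.1 Cores of ZX diagrams

A phase which affects only a scalar factor need not be realised at all. Call $T\subseteq A$ *idle* if $\Psi$ is a product of a state on $T$ and a state on the other qubits. Call $D$ *reduced* if no non-empty set is idle.

**Lemma 1 (Cores).** There is a largest idle set. Fixing its phases to suitable multiples of $\pi$, which can be found in polynomial time, gives a reduced diagram $D^\circ$, the *core* of $D$. Each $[\![D(\alpha)]\!]$ is a scalar multiple of the corresponding map of $D^\circ$.

A family of channels for $D^\circ$ serves for $D$ by ignoring the idle phases. A family for $D$ serves for $D^\circ$ by fixing them. Neither change lowers the fidelity, destroys continuity, or adds rounds to a protocol. We may therefore work with cores throughout.

### 3.2 Flows and internal webs

**Definition 3 (Flow).** A *flow of depth $d$* is a partition of $A$ into layers $A_1,\dots,A_d$, possibly empty, such that:

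- **(F1)** every word on $I$ is the restriction of a stabiliser;
- **(F2)** for each $v\in A_j$, some stabiliser $g_v$ restricts to $Z_v$ on $I\cup A_1\cup\dots\cup A_j$.

Condition (F1) says that $K$ is proportional to an isometry. Condition (F2) says that a $\pi$-phase at $v$ can be moved to later layers and to the outputs. These are the ideas behind ZX-Flow [7], although our proofs do not rely on that correspondence. As in [16], a flow is found by working backwards from the outputs.

> **FLOW FINDING.** Set $B_0=A$. Given $B_j$, let $B_{j+1}$ consist of those $v\in B_j$ at which some element of $S(B_j)$ has the letter $X$ or $Y$. If $S(\emptyset)$ is trivial and $B_d=\emptyset$, return the layers $A_{d-j}=B_j\setminus B_{j+1}$.

**Lemma 2 (Flow finding).** $D$ has a flow of depth $d$ if and only if $S(\emptyset)$ is trivial and $B_d=\emptyset$. A flow of least depth can be found in polynomial time if one exists.

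We also need a weaker condition, which extends the absence of *internal sets* in [10] to arbitrary diagrams.

**Definition 4.** An *internal web* is a planar element of $S(A)$ other than the identity.

By Eqn. (2), the marginal of $\Psi(\alpha)$ on the inputs is

$$
\operatorname{Tr}_O|\Psi(\alpha)\rangle\langle\Psi(\alpha)|=2^{-|I|}\sum_{g\in S(A)\text{ planar}}\pm\, t_{g|_A}(\alpha)\,g|_I. \tag{3}
$$

The terms are linearly independent. Hence $D$ has no internal web if and only if $[\![D(\alpha)]\!]$ is a constant multiple of an isometry for all $\alpha$. In that case $\Psi(\alpha)$ is a unit vector.

### 3.3 Compilation and its converse

**Theorem 1.** For a parametrised diagram $D$ and $d\ge1$, the following are equivalent.

- **(a)** The core of $D$ has a flow of depth $d$.
- **(b)** A single-use PF procedure with $d$ rounds realises $D$ deterministically.
- **(c)** A single-use protocol with $d$ rounds has fidelity greater than $7/8$ with $D$.

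In polynomial time one can decide whether these hold for some $d$, find the least such $d$, and construct a procedure as in (b) whose number of operations is linear in the size of $D$.

The procedure is constructed as follows. It keeps a word $P$, the Pauli frame, which is a linear function of the outcomes so far.

> **COMPILATION.** Given a diagram with a flow:
>
> 0. **Opening.** Using Hadamards, make every spider a $Z$-spider. Subdivide wires until none is a loop or has two open ends. Give each free spider phase $0$ and a new output wire.
> 1. **Orientation.** Order the spiders arbitrarily and direct the wires accordingly, with inputs entering and outputs leaving.
> 2. **Clifford stage.** For each spider in turn, merge its incoming qubits, or prepare $|+\rangle$ if there are none. Rotate by its phase. Split onto its outgoing wires, or project if there are none. Apply any Hadamards on those wires. Let $P$ be the byproduct on $A\cup O$ described in Appendix B.3.
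> 3. **Rounds.** For $j=1,\dots,d$, treat all $v\in A_j$ in parallel. If $P_v=X^\sigma Z^\tau$, rotate qubit $v$ by $(-1)^\sigma\alpha_v+\tau\pi$ and project it, with outcome $s_v$. Then multiply $P$ by $\prod_{v\in A_j}g_v^{s_v}$ and delete its letters on $A_j$.
> 4. **Correction.** Apply $P$ to the outputs.

**Lemma 3 (Determinism).** If $D$ has a flow of depth $d$, then COMPILATION gives a single-use PF procedure with $d$ rounds that realises $D$ deterministically.

For the converse, we open up a protocol as we opened up the diagram. Run it on half of a maximally entangled state, whose other half is labelled $I$. Add a *record qubit* $|0\rangle$ for each $v\in A$, and replace the call to $R(\alpha_v)$ by a CNOT onto that record qubit. The result is a unit vector $\Phi$ on $I\cup A\cup O$ and the environment, and $\langle\alpha|\Phi$ purifies $\rho_\alpha$. This is a form of the Choi representation of a comb [14], and resembles Zhandry's recording of queries [17]. Define the *overlap* of the protocol to be

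$$
\eta=\|(\langle\Psi|\otimes1)\Phi\|^2 .
$$

**Lemma 4 (Causality).** If $D$ has no flow of depth $d$, then every single-use protocol with $d$ rounds has $\eta\le1/2$.

**Lemma 5 (Rigidity).** If $D$ is reduced and has no internal web, then for every single-use protocol the mean of $F(\alpha)$ is at most $3/4+\eta/4$.

**Lemma 6 (Discontinuity).** If $D$ is reduced and has an internal web, then every family of channels that is continuous in $\alpha$ has fidelity at most $1/2$ with $D$.

Lemma 5 bounds the spectral gap of a test on $\Psi$ that measures some qubits and checks the remaining state, in the spirit of [18]. Continuity has been used to prove impossibility results for other tasks in [19]. The proofs of Lemmas 1–6 are given in Appendix B.

*Proof of Theorem 1.* By Lemma 1 we may take $D$ reduced. Lemma 3 gives (a)⇒(b), and (b)⇒(c) is immediate. Suppose (a) fails, and take a protocol with $d$ rounds. If $D$ has an internal web, the fidelity is at most $1/2$ by Lemma 6. Otherwise Lemmas 4 and 5 bound the mean of $F$, and hence its infimum, by $3/4+1/8$. So (c) fails. The algorithmic claims follow from Lemmas 1–3. ∎

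Every diagram which the compilation of [1] realises for all phases satisfies (b). Appendix A gives a diagram that satisfies (b) and has no PF-Flow. It also shows that the bound $7/8$ on the mean is attained.

**Remark.** Suppose the core has no flow. Then for almost every individual $\alpha$, no single-use PF procedure whose other angles are multiples of $\pi/2$ realises $[\![D(\alpha)]\!]$. There are countably many such procedures. Each succeeds only where certain $2\times2$ minors, polynomial in $z$, vanish, and by Theorem 1 these minors do not all vanish identically.

### 3.4 Measurement patterns

Consider an open graph whose non-output vertices are each assigned a measurement plane. Following [11], it is *uniformly deterministic* if for each choice of angles there are Pauli corrections, respecting some measurement order, which make all branch maps proportional to one isometry.

**Corollary 1.** An open graph is uniformly deterministic if and only if it has a gflow after its connected components containing neither an input nor an output are deleted.

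So strong and stepwise determinism can both be dropped, for any numbers of inputs and outputs. The proof is in Appendix B.7.

## 4 Beyond one use of each phase

We now allow a realisation to depend on the phases in any continuous way.

**Theorem 2.** For a parametrised diagram $D$, the following are equivalent.

- **(a)** The core of $D$ has no internal web.
- **(b)** A circuit of fixed gates and finitely many calls to the gates $R(\alpha_v)$ realises $D$ deterministically.
- **(c)** A family of channels continuous in $\alpha$ has fidelity greater than $1/2$ with $D$.

If $|I|=|O|$, these hold if and only if the core of $D$ has a flow.

Thus when $|I|=|O|$, any continuous approximation with fidelity above $1/2$ can be replaced by an exact PF procedure of linear size. The constant is optimal, since the identity channel has fidelity $1/2$ with the diagram $|0\rangle\langle0|$. The last statement of the theorem fails already for two inputs and three outputs (Appendix A.3).

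In general, the larger class has no efficiently checkable certificate of the kind that a flow provides, unless NP = coNP.

**Theorem 3.** Deciding whether a parametrised diagram satisfies the conditions (a)–(c) of Theorem 2 is coNP-complete.

The proofs of these Theorems are given in Appendices B.8 and B.9.

## 5 Conclusions

We have replaced the sufficient condition of [1] by an exact one. Among protocols that use each phase once, Pauli Fusion realises every diagram that can be realised, and does so in the least number of rounds. Arbitrary gates, coherent control of the schedule and infidelity below $1/8$ add nothing. For diagrams with equally many inputs and outputs, repeated use of the phases does not enlarge the class either.

These results concern independent phases. Special values such as $\pi/4$, or a parameter shared between spiders, admit further identities which we have not considered. We do not know the best worst-case constant in Theorem 1, or whether the circuits of Theorem 2(b) can be made efficient when there is no flow.

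## References

[1] N. de Beaudrap, R. Duncan, D. Horsman, S. Perdrix. Pauli Fusion: a computational model to realise quantum transformations from ZX terms. arXiv:1904.12817.

[2] N. de Beaudrap, D. Horsman. The ZX calculus is a language for surface code lattice surgery. arXiv:1704.08670.

[3] N. de Beaudrap, A. Kissinger, J. van de Wetering. Circuit extraction for ZX-diagrams can be #P-hard. arXiv:2202.09194.

[4] D. Browne, E. Kashefi, M. Mhalla, S. Perdrix. Generalized flow and determinism in measurement-based quantum computation. arXiv:quant-ph/0702212.

[5] W. Simmons. Relating measurement patterns to circuits via Pauli flow. arXiv:2109.05654.

[6] P. Mitosek, M. Backens. An algebraic interpretation of Pauli flow, leading to faster flow-finding algorithms. arXiv:2410.23439.

[7] A. Kissinger, J. van de Wetering. ZX-Flow: a flexible criterion for deterministic computation with ZX-diagrams. arXiv:2603.09580.

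[8] P. Raun, M. Ehatamm, R. Tao. Shelob: optimized semantically correct lattice surgery compilation with ZX. arXiv:2612.29725.

[9] M. Mhalla, S. Perdrix, L. Sanselme. Shadow Pauli flow: characterising determinism in MBQCs involving Pauli measurements. arXiv:2207.09368.

[10] M. Mhalla, M. Murao, S. Perdrix, M. Someya, P. Turner. Which graph states are useful for quantum information processing? arXiv:1006.2616.

[11] N. Hamrit, S. Perdrix. Reversibility in the extended measurement-based quantum computation. arXiv:1503.03008.

[12] J. van de Wetering, R. Yeung, T. Laakkonen, A. Kissinger. Optimal compilation of parametrised quantum circuits. arXiv:2401.12877.

[13] S. Aaronson, D. Gottesman. Improved simulation of stabilizer circuits. Phys. Rev. A 70, 052328 (2004).

[14] G. Chiribella, G. M. D'Ariano, P. Perinotti. Theoretical framework for quantum networks. Phys. Rev. A 80, 022339 (2009).

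[15] J. Wechs, H. Dourdent, A. Abbott, C. Branciard. Quantum circuits with classical versus quantum control of causal order. PRX Quantum 2, 030335 (2021).

[16] M. Mhalla, S. Perdrix. Finding optimal flows efficiently. ICALP 2008.

[17] M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.

[18] H.-Y. Huang, J. Preskill, M. Soleimanifar. Certifying almost all quantum states with few single-qubit measurements. FOCS 2024.

[19] Z. Gavorová, M. Seidel, Y. Touati. Topological obstructions to quantum computation with unitary oracles. arXiv:2011.10031.

[20] C. Bennett, D. DiVincenzo, T. Mor, P. Shor, J. Smolin, B. Terhal. Unextendible product bases and bound entanglement. Phys. Rev. Lett. 82, 5385 (1999).

[21] M. Van den Nest, J. Dehaene, B. De Moor. Graphical description of the action of local Clifford transformations on graph states. Phys. Rev. A 69, 022316 (2004).

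[22] M. Hein, J. Eisert, H. Briegel. Multiparty entanglement in graph states. Phys. Rev. A 69, 062311 (2004).

[23] A. Gilyén, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. STOC 2019.

## A Examples

### A.1 A flow without a PF-Flow

Take two free $Z$-spiders, each with an output wire, and join both to each of two phase-free $X$-spiders $c$ and $c'$. Then $\Psi$ is a four-qubit GHZ state, so there is a flow of depth $1$.

In the terminology of [1], every set $\operatorname{Odd}(C)$ that contains one of $c,c'$ contains the other. Suppose there were a PF-Flow, and let $v$ be maximal among the four spiders. If $v=c$, then $v$ has no later neighbour and needs a corrector, which forces $c\prec c'$. The case $v=c'$ is symmetric. Otherwise $c,c'\prec v$, and at least one of them needs a $v$-corrector, which forces the other to follow $v$. Each case contradicts maximality.

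### A.2 The mean fidelity $7/8$ is attained

The diagram for the state $R(\alpha_2)HR(\alpha_1)|+\rangle$ is reduced and has $S(A)=\{1,X_1Z_2\}$. It has no internal web, and its least flow depth is $2$.

In one round, prepare $HR(\alpha_1)|+\rangle$ and $R(\alpha_2)|+\rangle$, and then merge them. The result is correct with probability $1/2$, and otherwise has $\alpha_2$ negated. So $F(\alpha)=1-\frac12\sin^2\alpha_1\sin^2\alpha_2$, whose mean is $7/8$.

### A.3 Diagrams that need repeated calls

Let $a_v,b_v$ for $v\in A$ be linear forms on $\mathbb F_2^k$, and put $G_c=\bigotimes_vX^{a_v(c)}Z^{b_v(c)}$. Let $D_{a,b}$ be the diagram with $k$ inputs and $n$ outputs denoting, up to a constant,

$$
|c\rangle\longmapsto G_c\bigotimes_{v}\bigl(|0\rangle+z_v|1\rangle\bigr).
$$

It consists of the states $R(\alpha_v)|+\rangle$, CZ and CNOT gates controlled by the inputs, and an effect $\langle+|$ on each input. The entries of the column $c=0$ include $1$ and every $z_v$. They have no common factor and involve every variable, so $D_{a,b}$ is reduced.

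The inner product of the columns $c$ and $c+e$ is, up to phase, a product over $v$ of factors $2$, $2\cos\alpha_v$, $2\sin\alpha_v$ or $0$. These correspond to $G_e$ having the letter $1$, $X$, $Y$ or $Z$ at $v$. By Eqn. (3),

$$
D_{a,b}\text{ has no internal web}\iff\text{every }G_e\text{ with }e\ne0\text{ has a letter }Z. \tag{4}
$$

Now take $k=2$ and $n=3$, with $G_{10}=ZXY$, $G_{01}=YZX$ and $G_{11}=XYZ$. When all phases are $\pi/4$, the four columns form the Shifts basis of [20], up to local unitaries. By (4) there is no internal web.

Here $\Psi\propto\sum_{c,x}|c\rangle|x\rangle\, G_c|x\rangle$. Applying $X^e$ on $I$ and $G_e^{\mathsf T}$ on $A$ changes $\Psi$ only by signs $(-1)^{b(c)\cdot a(e)}$, which $Z$ gates on $I$ undo. So each $G_e$ is the restriction to $A$ of an element of $S(A)$. Hence $B_1=A$ and there is no flow. This diagram can be realised exactly, but no single-use protocol has fidelity above $7/8$.

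## B Proofs

### B.1 Proof of the existence of cores (Lemma 1)

Local Clifford gates, computable in polynomial time, turn $\Psi$ into a graph state [21]. A graph state is a product across a cut if and only if no edge crosses it [22]. So the idle sets are the unions of connected components contained in $A$, and there is a largest one, $T$.

Write $\Psi=p\otimes\Psi^\circ$ with $p$ on $T$. Simulating an $X$-basis measurement of $p$ gives $\beta\in\{0,\pi\}^T$ with $\langle\beta|p\neq0$. Fixing the phases on $T$ to $\beta$ gives a diagram whose state is $\Psi^\circ$. It is reduced because $T$ is largest, and the last claim follows from Eqn. (1). ∎

### B.2 Proof of correctness of FLOW FINDING (Lemma 2)

By (S1), condition (F1) says that $S(\emptyset)$ is trivial. Likewise, (F2) says that every element of $S(A_1\cup\dots\cup A_j)$ has only the letters $1$ and $Z$ on $A_j$.

If $B_d=\emptyset$, the returned layers satisfy $A_1\cup\dots\cup A_{d-j}=B_j$, so (F2) holds by the definition of $B_{j+1}$. Conversely, given a flow, induction on $j$ gives $B_j\subseteq A_1\cup\dots\cup A_{d-j}$, so $B_d=\emptyset$.

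The sets $B_j$ decrease and become constant within $n$ steps. They and the words $g_v$ are computed by Gaussian elimination over $\mathbb F_2$. ∎

### B.3 Proof of determinism (Lemma 3)

Let $K_s$ be the Kraus operator of the Clifford stage for the outcome string $s$. By spider fusion, $K_0\propto K$. If outcomes are kept as qubits, each merge becomes a CNOT and each projection a Hadamard. So $\sum_s|s\rangle\otimes K_s$ has a stabiliser state as its Choi vector.

By (S2), each non-zero $K_s$ has Choi vector proportional to $Q(s)\Psi$, for a word $Q(s)$ linear in $s$. By (F1) we can multiply $Q(s)$ by a stabiliser, also linear in $s$, to remove its letters on $I$. This gives the byproduct $P$, which we extend linearly to the impossible outcomes. Then $K_s$ is a multiple of $PK$ for all $s$.

We claim that once the qubits in $U=A_1\cup\dots\cup A_j$ have been treated, each branch map is a multiple of $P\,(\langle\alpha_U|\otimes1)K$. The rotation and projection of qubit $v$, composed with its frame letter, give

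$$
\langle+|Z^{s_v}R\bigl((-1)^\sigma\alpha_v+\tau\pi\bigr)X^\sigma Z^\tau\;\propto\;\bigl(\langle0|+z_v\langle1|\bigr)Z^{s_v}.
$$

By (F2), $Z_vK=\pm h_vK$, where $h_v$ is the restriction of $g_v$ to later layers and $O$. The frame update accounts for exactly these words, which proves the claim by induction on $j$.

After the correction, each branch map is a multiple of $[\![D(\alpha)]\!]$. The frame is linear in earlier outcomes, so every adaptive rotation, including the correction, is a PF operation. There are $O(1)$ operations for each node and wire of $D$. ∎

### B.4 Proof of causality (Lemma 4)

Let $\Phi_{t,U}$ be the component of the opened protocol in $\mathcal H_{t,U}$ after round $t$. Its record qubits outside $U$ are still $|0\rangle$. Give each stabiliser the sign with which it fixes $\Psi$, and let $\Pi_U$ project onto the joint $+1$ eigenspace of $S(U)$. This projector acts only on $I$ and the record qubits in $U$.

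Put $c_r(U)=1$ if $B_r\subseteq U$, and $c_r(U)=1/2$ otherwise. Define

$$
W_t=\sum_U c_{d-t}(U)\,\|\Pi_U\Phi_{t,U}\|^2 .
$$

We show that $W_t\le W_{t-1}$. Let $\phi_{U,J}$ be the component in the summand $(U,J)$ after the CNOTs of round $t$. The projector $\Pi_U$ commutes with the fixed isometry and with the CNOTs for $J$, so

$$
\|\Pi_U\Phi_{t-1,U}\|^2=\sum_J\|\Pi_U\phi_{U,J}\|^2 .
$$

The summands are orthogonal. It therefore suffices to prove, for $r=d-t$ and $\phi=\phi_{U,J}$, that

$$
c_r(U\cup J)\,\|\Pi_{U\cup J}\phi\|^2\le c_{r+1}(U)\,\|\Pi_U\phi\|^2. \tag{5}
$$

Since $\Pi_{U\cup J}\le\Pi_U$, this is clear unless $B_r\subseteq U\cup J$ and $B_{r+1}\not\subseteq U$. In that case choose $v\in B_{r+1}\setminus U$, so that $v\in J$. By the definition of $B_{r+1}$, some $g\in S(B_r)\subseteq S(U\cup J)$ has the letter $X$ or $Y$ at $v$.

Let $v'$ be the qubit on which $R(\alpha_v)$ is called. Its value has just been copied to the record qubit $v$, so $Z_vZ_{v'}$ fixes $\phi$. This operator commutes with $\Pi_U$ and anticommutes with $g$. Hence $\langle\phi|\Pi_Ug|\phi\rangle=0$. As $\Pi_{U\cup J}\le\Pi_U(1+g)/2$, Eqn. (5) follows.

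Finally, $|\Psi\rangle\langle\Psi|\le\Pi_A$, and the last isometry commutes with $\Pi_A$. So $\eta\le W_d\le W_0$. The initial marginal on $I$ is maximally mixed, which gives $W_0=c_d(\emptyset)/|S(\emptyset)|$. By Lemma 2 this is at most $1/2$. ∎

### B.5 Proof of rigidity (Lemma 5)

Since $\Psi(\alpha)$ is a unit vector, Eqn. (2) gives

$$
F(\alpha)=\Bigl\|\sum_w t_w(\alpha)\,(\langle\Psi|w\otimes1)\Phi\Bigr\|^2 .
$$

By orthogonality of the $t_w$, the mean of $F$ is $\langle\Phi|\Omega\otimes1|\Phi\rangle$, where

$$
\Omega=\sum_{w\text{ planar on }A}2^{-|w|}\,w|\Psi\rangle\langle\Psi|w .
$$

Let $N$ be the group of stabilisers supported on $A$. For a set $M$ of words on $A$, let $\mu(M)$ be the sum of $2^{-|w|}$ over its planar elements. By (S3), the non-zero eigenvalues of $\Omega$ are the non-zero values $\mu(M)$ for cosets $M$ of $N$. The coset $N$ gives the eigenvector $\Psi$, with eigenvalue $1$ because there is no internal web. It remains to show that $\mu(M)\le3/4$ for every other coset, since then $\Omega\le\frac34+\frac14|\Psi\rangle\langle\Psi|$.

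Two planar words *clash* at a position if one has $X$ there and the other has $Y$. They commute if and only if they clash at an even number of positions. Given a position $u$, form $M_X$ by keeping the words of $M$ with $1$ or $X$ at $u$ and deleting that letter. Form $M_Y$ similarly. If every two distinct planar words of $M$ clash somewhere, the same holds in $M_X$ and $M_Y$, and

$$
\mu(M)=\tfrac12\bigl(\mu(M_X)+\mu(M_Y)\bigr). \tag{6}
$$

In particular $\mu(M)\le1$, by induction on the number of positions.

**Claim 1.** *If $M$ consists of non-identity planar words, any two of which clash at two or more positions, then $\mu(M)\le1/2$.*

A word of weight one must be the only word of $M$, and then $\mu(M)=1/2$. If there is no such word, $M_X$ and $M_Y$ satisfy the hypothesis, and we conclude by Eqn. (6) and induction. With no positions, $M$ is empty.

**Claim 2.** *Let $N$ be any group of words that commute as operators, whose only planar element is the identity. Call a coset $M$ degenerate if it contains a planar word $w$ with $Z_v\in N$ for every $v$ in the support of $w$. If $M$ is not degenerate, then $\mu(M)\le3/4$.*

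We use induction on the number of positions. With none, the only coset is degenerate. Two distinct planar words of $M$ must clash, since their product lies in $N$ and so contains a $Z$. Thus Eqn. (6) applies.

Choose a position $u$, taking one with $Z_u\in N$ if possible. The group $N_X$ satisfies the hypothesis, and $M_X$ is empty or a coset of it. The same holds for $Y$. If neither $M_X$ nor $M_Y$ is degenerate, we are done by induction.

By symmetry, suppose $M_X$ is degenerate. Then $M$ contains a planar word $w$ with $1$ or $X$ at $u$, such that for each $v$ in $Q=\operatorname{supp}(w)\setminus\{u\}$ either $Z_v$ or $X_uZ_v$ lies in $N$. If $Z_u\in N$, commutativity excludes $X_uZ_v$, and $M$ would be degenerate. So $Z_u\notin N$. By the choice of $u$, no $Z_v$ lies in $N$, and hence $X_uZ_v\in N$ for all $v\in Q$.

We show that $\mu(M_Y)\le1/2$, which suffices by Eqn. (6).

- *Suppose $Q=\emptyset$.* Then $w=X_u$, as $M$ is not degenerate. Every other planar word of $M$ clashes with $w$, so it has $Y$ at $u$ and anticommutes with $w$. For two such words $w'$ and $w''$, the products $ww'$ and $ww''$ lie in $N$ and so commute. Hence $w'$ and $w''$ commute. They therefore clash at two or more positions, none of which is $u$. Also $Y_u\notin M$, because $Z_u\notin N$. So Claim 1 applies to the planar words of $M_Y$.

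- *Suppose $Q\ne\emptyset$.* Multiplying by some $X_uZ_v$ if necessary, assume that $w$ has support exactly $Q$. For $v\in Q$, the word $X_uZ_v$ anticommutes with $w$, and hence with all of $M$. A planar word of $M$ with $Y$ at $u$ would then have the letter $1$ throughout $Q$. It would not clash with $w$, which is impossible. So every planar word of $M$ has $1$ or $X$ at $u$, and therefore $X$ or $Y$ throughout $Q$. Multiplication by one fixed $X_uZ_v$ pairs the planar words having $1$ at $u$ with those having $X$, and preserves their weight off $u$. Thus $2\mu(M_Y)=\mu(M_X)\le1$.

This proves Claim 2. For the stabiliser group $N$ of a reduced diagram, no $Z_v$ lies in $N$, since $\{v\}$ would then be idle. The only degenerate coset is therefore $N$ itself, and the Lemma follows. ∎

### B.6 Proof of discontinuity (Lemma 6)

The entries of $\Psi(\alpha)$ are polynomials of degree at most one in each $z_v$. Every $z_v$ occurs, since otherwise $\{v\}$ is idle. The entries also have no non-constant common factor. Such a factor could share no variable with its cofactors, so its variables would form an idle set.

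Let $g$ be an internal web. Put $\beta_v=\pi/2$ where $g$ has the letter $Y$, and $\beta_v=0$ elsewhere on $A$. The effects $\langle\beta+\pi s|$ for $s\in\mathbb F_2^A$ form an eigenbasis of $g|_A$.

*Case 1: $g|_I$ is not the identity.* Some $\Psi(\beta+\pi s)$ is non-zero, and it is an eigenvector of $g|_I$. The Choi state of a channel is maximally mixed on $I$, so it has weight $1/2$ on that eigenspace. Hence $F(\beta+\pi s)\le1/2$.

*Case 2: $g$ has support $T\subseteq A$.* For $s\in\mathbb F_2^T$, let $\Psi_s$ be $\Psi(\alpha)$ with the phases on $T$ set to $\beta+\pi s$. It is a vector of polynomials in the remaining variables. Let $C=\{s:\Psi_s\ne0\}$. Since $g$ is a stabiliser, all strings in $C$ have the same parity.

The vectors $\Psi_s$ for $s\in C$ are not all parallel over $\mathbb C(z)$. If they were, then $\Psi(\alpha)$, being a combination of them, would satisfy $\Psi_s=q\,\Psi(\alpha)$ for some $s\in C$ and a rational function $q$. The absence of common factors makes $q$ a polynomial. Then $\Psi_s$ would involve $z_v$ for $v\in T$, which it does not.

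Choose non-parallel $\Psi_s,\Psi_{s'}$ with $s,s'\in C$ at least Hamming distance. Let $E\subseteq T$ be the set where $s$ and $s'$ differ, and identify sets with their indicator vectors. By parity, $|E|\ge2$. By minimality,

$$
s+E'\notin C\qquad\text{whenever }\emptyset\ne E'\subsetneq E, \tag{7}
$$

since $\Psi_{s+E'}$ would otherwise be parallel to both.

Some $2\times2$ minor of $(\Psi_s,\Psi_{s'})$ is a non-zero polynomial of degree at most two in each variable. It is therefore non-zero at some point $y\in\{\pm1,\pm i\}^{A\setminus T}$. The vectors $\Psi_s(y)$ and $\Psi_{s'}(y)$ are linearly independent, and they arise from two outcomes of one Pauli measurement on $\Psi$. By (S2) and (S3), they are orthogonal.

Fix $v\in E$. Let $\alpha^*$ agree with $\beta+\pi(s+\{v\})$ on $T$, and let it correspond to $y$ elsewhere. On a single qubit,

$$
\langle\gamma+\theta|=e^{i\theta/2}\bigl(\cos\tfrac\theta2\,\langle\gamma|-i\sin\tfrac\theta2\,\langle\gamma+\pi|\bigr).
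$$

Let $0<\theta<\pi$. By Eqn. (7), adding $\theta$ to $\alpha^*_v$ gives a non-zero multiple of $\Psi_s(y)$. Adding $\theta$ instead to every phase in $E\setminus\{v\}$ gives a non-zero multiple of $\Psi_{s'}(y)$, again by Eqn. (7).

Let $\theta\to0$. By continuity, $\rho_{\alpha^*}$ has weight at least $\inf F$ on each of two orthogonal vectors. Hence $\inf F\le1/2$. ∎

### B.7 Proof of Corollary 1

Sufficiency is the determinism theorem of [4]. The deleted components may be measured arbitrarily, since they contribute only scalars.

For necessity, let $A$ be the set of measured vertices. The all-zero branch has the form of Eqn. (1). Here $K$ prepares the open graph state and then applies, to each measured qubit, a Clifford gate carrying the Pauli operator normal to its plane to $Z$.

There are finitely many correction strategies. For each, determinism at $\alpha$ implies that certain polynomials in $z$ vanish, namely the $2\times2$ minors formed from each branch map and the all-zero branch map. Finitely many zero sets of non-zero polynomials cannot cover the torus. So for one strategy all these minors vanish identically. That pattern is a single-use protocol of fidelity $1$, and by Theorem 1 the core has a flow.

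Up to local Clifford gates, $\Psi$ is the graph state of the given graph with a pendant reference vertex attached to each input. By Appendix B.1, the core is obtained by deleting the components with no input or output.

Before the local Clifford gates are applied, the stabilisers that are trivial on the reference vertices are the words $X_CZ_{\operatorname{Odd}(C)}$, for sets $C$ of non-input vertices. So (F2) provides, for each measured $v$, such a word which acts on $v$ as the normal to its plane, and otherwise only on later vertices and outputs. This is the definition of a gflow. ∎

### B.8 Proof of Theorem 2

We may take $D$ reduced. Clearly (b)⇒(c), and Lemma 6 gives (c)⇒(a).

Assume (a), and let $V(\alpha)$ be the isometry proportional to $[\![D(\alpha)]\!]$. Since $S(\emptyset)$ is trivial, $K$ can be normalised to an isometry and extended to a unitary with ancillas. Follow it by $HR(\alpha_v)$ on each qubit $v\in A$. The block of the resulting unitary from zero ancillas to $|0\rangle_A$ is $2^{-n/2}V(\alpha)$. With one more qubit, reduce this factor to $\sin(\pi/2m)$ for some odd $m$.

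Oblivious amplitude amplification [23] states that if a block of a unitary is $\sin(\pi/2m)$ times an isometry, with $m$ odd, then $m$ uses of the unitary and its inverse, together with fixed reflections, implement the isometry exactly. The inverse is available because $R(\theta)^\dagger\propto XR(\theta)X$. This proves (b).

A flow implies (b) by Theorem 1. Conversely, assume (a) and $|I|=|O|$. We adapt the shortest-cycle argument of [10].

The stabiliser group has dimension $|I|+n+|O|$ over $\mathbb F_2$, and being trivial on $O$ imposes at most $2|O|$ conditions. So $\dim S(A)\ge n$. Write the letter of $g\in S(A)$ at $v\in A$ as $X^{x_v(g)}Z^{b_v(g)}$. The linear map $g\mapsto b(g)$ is injective, because any non-identity element of its kernel is an internal web. It is therefore bijective. Let $k_u$ be the element with $b(k_u)=\{u\}$. It has only the letters $1$ and $X$ on $A\setminus\{u\}$, so by (a) it has $Z$ at $u$.

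Draw an arc $u\to v$ when $k_u$ has $X$ at $v$. Suppose there is a directed cycle, and let $C$ be a shortest one. Each vertex of $C$ has exactly one in-neighbour in $C$. So $\prod_{u\in C}k_u$ has the letter $Y$ throughout $C$, and only $1$ and $X$ on the rest of $A$. It is an internal web, contradicting (a).

We can therefore order $A$ so that all arcs point backwards. Every non-identity element of $S(A)$ is a product $\prod_{u\in C}k_u$ with $C\ne\emptyset$. Its last non-identity letter on $A$ is a $Z$, at the last element of $C$. Hence $S(\emptyset)$ is trivial, and the singleton layers in this order satisfy the conditions in Appendix B.2. They form a flow. ∎

### B.9 Proof of Theorem 3

The core can be computed in polynomial time, and an internal web of it certifies that (a) fails. So the problem is in coNP.

For hardness, take a 3-CNF formula in variables $y_1,\dots,y_m$. Introduce a further variable $t$, and two variables $p_j,q_j$ for each clause $j$. Represent the literals $y_i$ and $\neg y_i$ by the linear forms $y_i$ and $t+y_i$ over $\mathbb F_2$. With the order $0<1$, impose $y_i\le t$ for each $i$. For each clause $j$, with literals $\ell_1,\ell_2,\ell_3$, impose

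$$
p_j\le\ell_1,\qquad q_j\le\ell_2,\qquad t+p_j+q_j\le\ell_3 .
$$

If $t=0$, these constraints force every variable to be zero. If $t=1$, the constraints of clause $j$ can be met if and only if one of its literals is true. So the system has a non-zero solution if and only if the formula is satisfiable.

Index the constraints by $v$, and write them as $b_v\le a_v$ for linear forms $a_v,b_v$. A vector $e$ violates constraint $v$ exactly when $G_e$ has the letter $Z$ at $v$. The diagram $D_{a,b}$ of Appendix A.3 is reduced and has polynomial size. By Eqn. (4), it has no internal web if and only if the formula is unsatisfiable. ∎
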